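# The càdlàg problem for generalized Mehler semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a generalized Mehler semigroup on a Hilbert space $H$ is the transition semigroup of a càdlàg process in $H$ itself, for every quasi-contraction drift semigroup and every noise. The criterion involves only the one-time laws. For Gaussian laws with covariances $R_t$ it reads $\int_0^1\|R_t\|\,dt/t<\infty$. For arbitrary $C_0$-semigroups we prove that locally bounded paths are automatically càdlàg, and that $H$-valued Lévy noise always gives càdlàg paths. Finally, we construct an $H$-valued solution of $dX=AX\,dt+dW$, with $W$ cylindrical white noise, that is unbounded on every interval. The critical weight in the Da Prato–Kwapień–Zabczyk continuity condition turns out to be the iterated logarithm $\log^*(1/t)$.

## 1. Introduction

Let $(T_t)$ be a $C_0$-semigroup with generator $A$ on a real separable Hilbert space $H$. A *skew convolution semigroup* is a family of probability measures on $H$ such that
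$$\mu_{s+t}=(T_t\mu_s)*\mu_t,\qquad s,t\ge0 .$$
It defines the *generalized Mehler semigroup* $Q_tf(x)=\int f(T_tx+y)\,\mu_t(dy)$. Let $X$ be the corresponding Markov process started at $0$. The process started at $x$ is $T_tx+X_t$.

This class contains the $H$-valued solutions of $dX=AX\,dt+dL$, where $L$ is a cylindrical Lévy process. It also contains the more singular processes that Dawson, Li, Schmuland and Sun [10] obtained from catalytic branching. Throughout we assume
$$X_t\to0\ \text{ in probability as }t\downarrow0. \tag{C}$$
This is plainly necessary for right continuity. The *càdlàg problem* asks when $X$ has a càdlàg version in the norm of $H$.

### Previous results

* Regular versions exist on enlarged state spaces [5, 13]. They need not exist on $H$, as the examples in [10] show.
* If $L$ is $H$-valued and $\|T_t\|\le e^{\omega t}$, then $X$ has a càdlàg version (Kotelenez [16]; see [14] for the dilation method).
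* For $dX=AX\,dt+B\,dW$, Da Prato, Kwapień and Zabczyk [9] proved continuity when $\int_0^1t^{-\varepsilon}\|T_tB\|_{HS}^2\,dt<\infty$ for some $\varepsilon>0$. Existence of $X$ is the case $\varepsilon=0$. For bounded $B$, existence implies continuity if $T$ is analytic [11]. The known discontinuous examples have unbounded $B$; see [1, Remarks 2.7–2.8].
* Gaussian processes admit abstract entropy criteria [17]. For *diagonal* Gaussian equations, Iscoe, Marcus, McDonald, Talagrand and Zinn [15] found nearly sharp explicit conditions, and Fernique [12] found the exact one.
* Brzeźniak, Goldys, Imkeller, Peszat, Priola and Zabczyk [7] posed the characterization problem for jump noise, noting that it is open even in the diagonal case. Liu and Zhai [18, 19] solved it for diagonal stable and semistable noise. Sufficient conditions were given by Peszat and Zabczyk [20] and by Beznea, Cîmpean and Röckner [4], who also survey the problem.
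* Veraar and van Winden [21] recently showed that, for general semigroups, a stochastic convolution with a *random* square-integrable integrand can be unbounded. They proved continuity for deterministic square-integrable integrands. These results concern neither cylindrical nor jump noise.

### New results

Let $\tilde\mu_t$ be the law of the difference of two independent variables with law $\mu_t$.

**Definition.** For $1\le p\le2$, condition $(D_p)$ holds if there is a Borel measure $\gamma$ on $(0,\infty)$, finite on every $(0,r]$, such that
$$\tilde\mu_h\big\{x:\ \|T_\delta x\|^p>\gamma([\delta,r])\big\}\le \frac hr\qquad\text{whenever }0<\delta\le h\le1,\ \ r\ge2h. \tag{$D_p$}$$

A time window of length $r$ contains about $r/h$ independent increments of duration $h$. The condition bounds the largest of them, after transport for time $\delta$, by the mass that $\gamma$ gives to the scales between $\delta$ and $r$.

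Let $\mathbb D$ be the set of nonnegative dyadic rationals, and put $X_r^*=\sup_{t\in\mathbb D\cap[0,r]}\|X_t\|$. We call $X$ *locally bounded* if $X_r^*<\infty$ a.s. for every $r$.

**Theorem A.** *Let $T$ be any $C_0$-semigroup.*

1. *The following are equivalent: $X$ has a càdlàg version; $X$ has a right-continuous version; $X$ is locally bounded.*
2. *These properties imply $(D_2)$.*
3. *They are implied by $(D_1)$.*

**Theorem B.** *Suppose that $\|T_t\|\le e^{\omega t}$ for some $\omega\ge0$, in some equivalent Hilbert norm. Then $X$ has a càdlàg version if andonly if $(D_2)$ holds.*

Theorem B assumes no diagonal structure, moments, symmetry, or differentiability of $t\mapsto\hat\mu_t$. The criteria can be evaluated explicitly in the main cases.

**Corollary C (Gaussian noise).** *Let each $\mu_t$ be Gaussian with covariance $R_t$, and let $T$ be as in Theorem B. Then $X$ has a continuous version if and only if*
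$$\int_0^1\|R_t\|\,\frac{dt}{t}<\infty ,\tag{1}$$
*where $\|R_t\|$ is the operator norm. In particular, if $B$ is bounded, every $H$-valued solution of $dX=AX\,dt+B\,dW$ has a continuous version.*

**Corollary D (Lévy and stable noise).** *Let $T$ be any $C_0$-semigroup.*

1. *If $L$ is any $H$-valued Lévy process, then $\int_0^tT_{t-s}\,dL_s$ has a càdlàg version.*
2. *Let $0<\alpha<2$, and let each $\mu_t$ be $\alpha$-stable with Lévy measure $\nu_t$. Then $X$ has a càdlàg version if and only if $\nu_t\{\|x\|>1\}=O(t)$ as $t\downarrow0$.*

For $L=\sum\beta_nL^ne_n$, the authors of [7] asked whether $\beta_n\to0$ is sufficient, and whether it is necessary that $L$ be $H$-valued. For the heat equation with bounded jumps, the exact threshold lies strictly between these two conditions.

**Corollary E (heat equation).** *Let $T_te_n=e^{-n^2t}e_n$ for an orthonormal basis $(e_n)$. Let $L=\sum\beta_nL^ne_n$, where $\beta_n>0$ is nonincreasing and the $L^n$ are i.i.d. symmetric real Lévy processes with bounded jumps and nonzero Lévy measure. Then $X$ has a càdlàg version if and only if*
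$$\sum_{n\ge2}\frac{\beta_n^2}{n\log n}<\infty .$$

Without contractivity, the last assertion of Corollary C fails, but only barely. Let $\log^*y$ be the number of applications of $\log$ needed to bring $y$ to a value at most $1$. Put $\ell(t)=1+\log^*(1/t)$.

**Theorem F.** *Let $W$ be a cylindrical Wiener process, let $B$ be bounded, and let $X_t=\int_0^tT_{t-s}B\,dW_s$. Consider the condition*
$$\int_0^1\ell(t)^\kappa\,\|T_tB\|_{HS}^2\,dt<\infty. \tag{2}$$

1. *For every $C_0$-semigroup, (2) with some $\kappa>1$ implies that $X$ has a continuous version.*
2. *Let $0\le\kappa<1$ and $1<p\le2$. There are a bounded $C_0$-semigroup and a vector $a\in H$ such that, with $B=I$, both (2) and $(D_p)$ hold, but $\langle X_t,a\rangle$ is a.s. unbounded on the dyadic points of every interval.*

Both exponents in Theorem A are therefore optimal. By Theorem F, $(D_p)$ is not sufficient for any $p>1$. By the proof of Corollary E, it is not necessary for any $p<2$. We do not give a single exact criterion in terms of $(\mu_t)$ for all non-contractive semigroups, and we do not decide the case $\kappa=1$.

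## 2. Preliminaries

Put $M=\sup_{t\le1}\|T_t\|$, so that $\|T_vx\|\le M\|T_ux\|$ for $0\le v-u\le1$. The constants $c,C>0$ may change from line to line. They never depend on times, levels or discretization parameters.

Let $\xi_{s,t}=X_t-T_{t-s}X_s$. Then
$$\xi_{s,u}=T_{u-t}\xi_{s,t}+\xi_{t,u}\qquad(s\le t\le u).$$
The process $(\xi_{s,s+t})_{t\ge0}$ is a copy of $X$ independent of the past up to $s$. The same holds when $s$ is a stopping time with finitely many values.

For $s\le\min(t,u)$ we have $X_u-X_t=(T_{u-s}-T_{t-s})X_s+\xi_{s,u}-\xi_{s,t}$. Choosing $s$ close to $t$ and letting $u\to t$, we see from (C) that $X$ is continuous in probability. In particular $\{\mu_t:t\le r\}$ is tight.

We use three classical inequalities, due to Lévy, Hoffmann-Jørgensen and Paley–Zygmund; see [17].

**Lemma 1.** *Let $Z=\sum Z_k$ be a finite sum of independent symmetric $H$-valued variables. Put $J=\max\|Z_k\|$ and $q=P(\|Z\|>a)$.*

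1. *$P(\max_n\|\sum_{k\le n}Z_k\|>a)\le2q$ and $P(J>a)\le2q$.*
2. *$P(\|Z\|>n(a+J))\le(2q)^n$ for every integer $n\ge1$.*
3. *For fixed $x_k\in H$ and independent random signs $\epsilon_k$, $\;P\big(\|\sum\epsilon_kx_k\|^2\ge\frac12\sum\|x_k\|^2\big)\ge\frac1{12}$.*

*Parts 1 and 2 also hold if $Z$ is the value at time $1$ of a symmetric Lévy process and $J$ is the largest norm of its jumps on $[0,1]$.*

For part 2, stop each time the partial sum has moved by more than $a$ since the previous stop. Each such move has norm at most $a+J$, so the event requires $n$ stops. By part 1, each further stop has conditional probability at most $2q$. Part 3 follows from $E\|\sum\epsilon_kx_k\|^4\le3(\sum\|x_k\|^2)^2$.

The key local property is
$$X_r^*\to0\ \text{ in probability as }r\downarrow0. \tag{R}$$

**Lemma 2.** *Assume (R).*

1. *Almost surely, $X$ has left limits along $\mathbb D$ at every $t>0$.*
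2. *If $X$ is locally bounded, it has a càdlàg version.*
3. *If the variables $V_w=\max_{k\le1/w}\|T_w\xi_{(k-1)w,kw}\|$, $w=2^{-n}$, are tight, then $X$ is locally bounded.*

*Proof.* Let $N_\varepsilon(r)$ be the largest number of non-overlapping intervals $[s,t]\subset[0,r]$ with dyadic endpoints and $\|\xi_{s,t}\|>\varepsilon$. We first show that it is a.s. finite.

Choose $\rho\le1$ with $P((1+M)X_\rho^*>\varepsilon)\le\frac12$. Work on the grid $w\mathbb Z\cap[0,r]$. Let $\sigma_0=0$, and let $\sigma_i$ be the first grid point $t$ such that $\|\xi_{s,t}\|>\varepsilon$ for some grid point $s\in[\sigma_{i-1},t)$. Put $\sigma_i=\infty$ if there is none. Given the past, $\sigma_i-\sigma_{i-1}>\rho$ with probability at least $\frac12$. Hence
$$P(\sigma_i\le r)\le e^r\,Ee^{-\sigma_i}\le e^r\Big(\frac{1+e^{-\rho}}2\Big)^i .$$
If the grid carries $i$ intervals of the above kind, then $\sigma_i\le r$. Letting $w\to0$ gives $N_\varepsilon(r)<\infty$ a.s.

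Consequently, almost surely, for every $t$ and $\varepsilon$ there is $\rho'>0$ such that $\|\xi_{s,u}\|\le\varepsilon$ whenever $s<u$ are dyadic and lie both in $(t-\rho',t)$ or both in $(t,t+\rho')$.

(1) Fix a dyadic $s\in(t-\rho',t)$. Then $\|X_u-T_{u-s}X_s\|\le\varepsilon$ for dyadic $u\in(s,t)$. So $X_u$ is Cauchy as $u\uparrow t$.

(2) Take dyadic $s_n\downarrow t$ such that $X_{s_n}$ converges weakly, say to $x$. The adjoint semigroup is strongly continuous, so $T_{u-s_n}X_{s_n}\to T_{u-t}x$ weakly. Thus $\|X_u-T_{u-t}x\|\le\varepsilon$ for dyadic $u\in(t,t+\rho')$. Hence $X_u\to x$ in norm as $u\downarrow t$. The process of right limits is càdlàg, and it is a version of $X$ by continuity in probability.

(3) Take $\varepsilon=r=1$ and split $X_t$ at the times $\sigma_i$. We have
$$\xi_{\sigma_{i-1},\sigma_i}=T_w\xi_{\sigma_{i-1},\sigma_i-w}+\xi_{\sigma_i-w,\sigma_i},\qquad \|\xi_{\sigma_{i-1},\sigma_i-w}\|\le1 .$$
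Therefore
$$\max_{t\in w\mathbb Z\cap[0,1]}\|T_wX_t\|\le M+MN_1(1)\,(M^2+V_w).$$
The right side is tight, and $X_1^*$ is at most the lower limit of the left side. By Fatou's lemma $X_1^*<\infty$ a.s. The Markov property extends this to every bounded interval. ∎

**Symmetrization.** Let $\tilde X=X-X'$, where $X'$ is an independent copy of $X$. This is the process associated with $(\tilde\mu_t)$. If $X$ is locally bounded, so is $\tilde X$. Conversely, conditioning on $X$ gives
$$P(X_r^*>2a)\,\inf_{t\le r}P(\|X_t\|\le a)\le P(\tilde X_r^*>a).$$
By (C) and tightness, both (R) and local boundedness pass from $\tilde X$ to $X$.

In Sections 3–5 we therefore work with $\tilde X$ and $\tilde\mu$, and drop the tildes.

## 3. Boundedness implies (R) and $(D_2)$

The idea is that large increments on separated time scales can be made to occur on top of one another.

**Proposition 3.** *If $X$ is locally bounded, then (R) and $(D_2)$ hold.*

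*Proof.* For integers $a\le b$, let $m(a,b)$ be the smallest median of
$$\sup_{t\in\mathbb D,\ t\le2^{-a}}\|T_{2^{-b}}X_t\|^2 .$$
Put
$$\Psi(a)=\sup\Big\{\sum_{k=1}^nm(a_k,a_{k+1}-1):\ n\ge1,\ a\le a_1<\dots<a_{n+1}\Big\}.$$

*Step 1: $\Psi(a)<\infty$.* Fix a sequence as above. Put $\delta_k=2^{1-a_{k+1}}$, $y_k=\frac12m(a_k,a_{k+1}-1)$ and $Y=\sum y_k$. There are finite nonempty sets $F_k\subset\mathbb D\cap[0,2^{-a_k}]$ with
$$P\Big(\max_{t\in F_k}\|T_{\delta_k}X_t\|^2\ge y_k\Big)\ge\tfrac12 .$$

Let $\tau_0=0$ and $\tau_k=\tau_{k-1}+u_k$. Here $u_k$ is the first $u\in F_k$ with $\|T_{\delta_k}\xi_{\tau_{k-1},\tau_{k-1}+u}\|^2\ge y_k$, or $u_k=\max F_k$ if there is none. Put $Z_k=\xi_{\tau_{k-1},\tau_k}$. The pairs $(u_k,Z_k)$ are independent, and each has the same law as $(u_k,-Z_k)$. Hence
$$X_{\tau_n}=\sum_kT_{\tau_n-\tau_k}Z_k\quad\text{has the same law as}\quad\sum_k\epsilon_kT_{\tau_n-\tau_k}Z_k ,$$
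with independent random signs $\epsilon_k$.

We have $\tau_n\le2^{1-a}$ and $\tau_n-\tau_k\le\delta_k\le2^{-a}$. Thus $\|T_{\delta_k}Z_k\|\le M_a\|T_{\tau_n-\tau_k}Z_k\|$, where $M_a=\sup_{t\le2^{-a}}\|T_t\|$. The variable $\sum_k\min(\|T_{\delta_k}Z_k\|^2,y_k)$ is at most $Y$ and has mean at least $Y/2$. So it is at least $Y/4$ with probability at least $1/3$. Lemma 1(3) gives
$$P\big((X^*_{2^{1-a}})^2\ge Y/(8M_a^2)\big)\ge\tfrac1{36}.$$
Since $X$ is locally bounded, this bounds $Y$ independently of the sequence.

*Step 2: an additive bound.* Concatenating sequences shows that $m(a,b)+\Psi(b+1)\le\Psi(a)$. With $\psi_i=\Psi(i)-\Psi(i+1)\ge0$ we obtain
$$m(a,b)\le\psi_a+\dots+\psi_b,\qquad\sum_{i\ge a}\psi_i<\infty. \tag{3}$$

*Step 3: (R).* Let $b\to\infty$ in (3). By Fatou's lemma, $P\big((X^*_{2^{-a}})^2>\sum_{i\ge a}\psi_i\big)\le\frac12$. So, given $\varepsilon>0$, there is $a\ge0$ with $P(X^*_{2^{-a}}\le\varepsilon)\ge\frac12$.

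Split $[0,2^{-a}]$ into $2^n$ equal intervals. Restarting the process on each gives $2^n$ independent copies of $X^*_{2^{-a-n}}$. On the event $\{X^*_{2^{-a}}\le\varepsilon\}$ all of them are at most $(1+M)\varepsilon$. Hence
$$P\big(X^*_{2^{-a-n}}\le(1+M)\varepsilon\big)\ge2^{-2^{-n}}\longrightarrow1 .$$

*Step 4: $(D_2)$.* Given $\delta,h,r$, choose $a,b$ with $2^{-a}\in[2r,4r)$ and $2^{-b}\in(\delta/2,\delta]$. Let $n=\lceil r/h\rceil$ and $K=M^2(1+M)^2$. By continuity in probability, the supremum defining $m(a,b)$ a.s. dominates the values at the times $kh$, $k\le n$. So with probability at least $\frac12$ the $n$ independent variables $\|T_\delta\xi_{(k-1)h,kh}\|^2$ are all at most $Km(a,b)$. It follows that
$$\mu_h\{\|T_\delta x\|^2>K(\psi_a+\dots+\psi_b)\}\le\frac{\log2}{n}\le\frac hr .$$

The integers $i$ with $2^{-i}\in[\delta,r]$ form a nonempty interval $[i_0,i_1]$, with $a\ge i_0-2$ and $b\le i_1+1$. Thus $(D_2)$ holds for the measure with mass $K(\psi_{i-2}+\psi_{i-1}+\psi_i+\psi_{i+1})$ at each point $2^{-i}$, $i\in\mathbb Z$. ∎

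*Proof of Theorem A(1) and A(2).* A càdlàg version is right-continuous and locally bounded. A right-continuous version satisfies (R), so it is a.s. càdlàg by Lemma 2(1). If the process is locally bounded, Proposition 3 and symmetrization give (R) and $(D_2)$. Lemma 2(2) then gives a càdlàg version. ∎

## 4. Chaining

Assume $(D_p)$. Let $h_j=2^{-2^j}$, so that $h_{j+1}=h_j^2$. Put
$$g_j=2^{-j}+\gamma([h_{j+2},h_{j-1}]),\qquad G(n,j)=g_n+\dots+g_j .$$
Then $\sum_{j\ge1}g_j<\infty$.

Fix integers $N>m\ge4$. Put $w=h_N$ and $\zeta_k=\xi_{(k-1)w,kw}$. The $\zeta_k$ are i.i.d. and symmetric. At points $s\le u$ of the grid $w\mathbb Z_+$,
$$\xi_{s,u}=\sum_{s<kw\le u}T_{u-kw}\zeta_k. \tag{4}$$

For $t\in[0,h_m)$ and $m\le j\le N$, let
$$t_j=\max\big(0,\ h_j\lfloor t/h_j\rfloor-h_j\big).$$
Then $0=t_m\le\dots\le t_N\le t$ and $t-t_j<2h_j$. If $t_j>0$, then also $t-t_j\ge h_j$.

A *$j$-cell* is an interval $[ih_j,(i+1)h_j)\subset[0,h_m)$. There are at most $1/h_j$ of them, and $t_m,\dots,t_j$ are constant on each. Define the *pieces*
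$$\eta_j(t)=T_{t-t_{j+1}}\xi_{t_j,t_{j+1}},\qquad m\le j<N .$$
They satisfy
$$\sum_j\eta_j(t)=X_t-\xi_{t_N,t},\qquad\|\eta_j(t)\|\le M\|T_{h_{j+1}}\xi_{t_j,t_{j+1}}\|. \tag{5}$$
Chaining for non-contractive semigroups is also used in [21]. The main new difficulty here is the control of rare large increments.

We write $\varepsilon_m$ for positive quantities that tend to $0$ as $m\to\infty$ and do not depend on $N$.

**Proposition 4.** *With probability at least $1-\varepsilon_m$,*
$$\sup_{t<h_m}\sum_j\|\eta_j(t)\|^p\le\varepsilon_m\qquad\text{and}\qquad\max_{kw\le h_m}\|T_w\zeta_k\|\le\varepsilon_m .$$

*Proof. Step 1: reduction to single increments.* Let
$$J_j(t)=\max\{\|T_{h_{j+1}}\zeta_k\|:\ t_j<kw\le t_{j+1}\},$$
with $\max\emptyset=0$. If $t_j<t_{j+1}$, then $h=t_{j+1}-t_j$ lies in $[h_{j+1},2h_j]$. Apply $(D_p)$ with $\delta=h_{j+1}$ and $r=h_{j-1}$:
$$P\big(\|T_{h_{j+1}}\xi_{t_j,t_{j+1}}\|^p>g_j\big)\le2h_{j-1}.$$
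Now apply Lemma 1(2) with $n=5$, using (4). There are at most $h_{j-1}^{-4}$ cells of level $j+1$. So, outside an event of probability at most $4^5\sum_{j\ge m}h_{j-1}$,
$$\|\eta_j(t)\|^p\le C\big(g_j+J_j(t)^p\big)\qquad\text{for all }j\text{ and }t. \tag{6}$$

*Step 2: the tail of one increment.* We claim that for $1\le n\le j<N$,
$$q:=P\big(\|T_{h_{j+1}}\zeta_1\|^p>M^pG(n,j)\big)\le4w/h_n. \tag{7}$$
If $j+1=N$, this follows from $(D_p)$ with $\delta=h=w$ and $r=h_n$.

Otherwise $u=h_{j+1}/2$ is a multiple of $w$, and $(D_p)$ gives $P(\|T_uX_u\|^p>G(n,j))\le u/h_n$. We have $T_uX_u=\sum_{k\le u/w}T_{2u-kw}\zeta_k$ and $\|T_{2u}\zeta_k\|\le M\|T_{2u-kw}\zeta_k\|$. Lemma 1(1) therefore yields
$$1-(1-q)^{u/w}\le2u/h_n\le\tfrac12 .$$
Hence $qu/w\le-\log(1-2u/h_n)\le4u/h_n$, which is (7).

*Step 3: rare indices are isolated.* Put $K=2M^{2p}$. Call an index $k\le h_m/w$ *$n$-rare* if
$$\|T_{h_{j+1}}\zeta_k\|^p>KG(n,j)\quad\text{for some }j\text{ with }n\le j<N .$$
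The numbers $G(n,j)$ lie between $2^{-n}$ and $\sum_ig_i$. So the values of $j$ split into at most $Cn$ groups, on each of which $G(n,j)$ varies by a factor at most $2$. If $j$ witnesses rarity and $j'$ is the largest element of its group, then $\|T_{h_{j'+1}}\zeta_k\|^p>M^pG(n,j')$. By (7),
$$P(k\text{ is }n\text{-rare})\le Cn\,w/h_n .$$

These events are independent for different $k$. Thus, outside an event of probability at most $Cmh_{m-1}+C\sum_{n\ge m}n^2h_n^2$, both of the following hold:

* **(a)** no index is $(m-1)$-rare;
* **(b)** for every $n\ge m$, any two distinct $n$-rare indices satisfy $|k-k'|w>2h_{n+2}$.

For (b) we used that there are at most $2h_{n+2}/w^2$ close pairs, and that $h_{n+2}=h_n^4$. Property (a), with $j=N-1$, gives the second assertion of the proposition.

*Step 4: summation.* Fix $t$. For each $j$ with $t_j<t_{j+1}$, choose an index $k_j$ attaining $J_j(t)$. These indices are distinct. Let $n_j$ be the largest $n\in[m-1,j]$ with $J_j(t)^p\le KG(n,j)$; it exists by (a). Then $k_j$ is $n$-rare whenever $n_j<n\le j$, and
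$$\sum_jJ_j(t)^p\le K\sum_{n\ge m-1}g_n\,\#\{j:\ n_j\le n\le j\}.$$

If $n_j\le n$ and $j\ge n+3$, then $k_j$ is $(n+1)$-rare and $t-2h_{n+3}<k_jw\le t$. By (b), at most one such $j$ exists. Each cardinality above is therefore at most $4$. With (6) this gives
$$\sum_j\|\eta_j(t)\|^p\le C\sum_{n\ge m-1}g_n .\qquad∎$$

**Lemma 5.** *Assume $(D_p)$. Suppose that for all large $m$ and all $N>m$,*
$$P\Big(\sup_{t<h_m}\Big\|\sum_j\eta_j(t)\Big\|>\varepsilon_m\Big)\le\varepsilon_m. \tag{8}$$
*Then $X$ satisfies (R) and is locally bounded.*

*Proof.* By (C), $\xi_{t_N,t}\to0$ in probability as $N\to\infty$. So (5) and (8) give $P(\max_{t\in F}\|X_t\|>2\varepsilon_m)\le\varepsilon_m$ for every finite $F\subset[0,h_m)$. This proves (R).

For $r\ge2$ and any $w=2^{-n}$, condition $(D_p)$ with $\delta=h=w$ gives $P(V_w^p>\gamma((0,r]))\le1/r$. So Lemma 2(3) applies. ∎

*Proof of Theorem A(3).* For $p=1$, Proposition 4 and the triangle inequality give (8). Apply Lemma 5, symmetrization and Lemma 2(2). ∎

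## 5. Almost orthogonality: proof of Theorem B

Necessity is Theorem A(2). For sufficiency, note that both $(D_2)$ and the conclusion are invariant under equivalent renorming. So we may assume that $S_t=e^{-\omega t}T_t$ is a contraction semigroup.

Keep the notation of Section 4, with $p=2$. We shall prove that, with probability at least $1-\varepsilon_m$,
$$\Big\|\sum_j\eta_j(t)\Big\|^2\le14\sum_j\|\eta_j(t)\|^2+\varepsilon_m\qquad\text{for all }t<h_m. \tag{9}$$
Together with Proposition 4 this gives (8), and the theorem follows as above.

**Truncation.** Put $\bar\zeta_k=\zeta_k1_{\{\|T_w\zeta_k\|\le1\}}$. These variables are i.i.d. and symmetric. By Proposition 4, with probability at least $1-\varepsilon_m$ they equal $\zeta_k$ for all $kw\le h_m$.

The function $v(u)=E\|S_u\bar\zeta_1\|^2$ is finite and nonincreasing for $u\ge w$. We claim that, for large $m$,
$$v(u)\le4w/u\qquad\text{for grid points }u\in[w,h_m]. \tag{10}$$
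By (C) we may assume $P(\|X_u\|^2\ge\frac12)\le\frac1{24}$ for $u\le h_m$. Then (4), symmetry and Lemma 1(3) give
$$P\Big(\sum_{k\le u/w}\|T_{u-kw}\zeta_k\|^2\ge1\Big)\le\tfrac12 .$$
The variables $Y_k=\|S_u\bar\zeta_k\|^2$ are i.i.d., lie in $[0,1]$, and satisfy $Y_k\le\|T_{u-kw}\zeta_k\|^2$. Since $e^{-y}\le1-y/2$ on $[0,1]$,
$$\frac1{2e}\le E\exp\Big(-\sum_{k\le u/w}Y_k\Big)\le\exp\Big(-\frac{u\,v(u)}{2w}\Big).$$
This proves (10).

For the rest of this section, $\xi$ and $\eta_j$ are built from $\bar\zeta_k$ in place of $\zeta_k$, through (4). It suffices to prove (9) for these.

**Splitting the norm.** As in dilation theory, we split the energy of a vector according to the time at which it is dissipated. Define
$$|x|_m^2=\|S_{h_{m+1}}x\|^2,\qquad|x|_N^2=\|x\|^2-\|S_{h_N}x\|^2,$$
$$|x|_l^2=\|S_{h_{l+1}}x\|^2-\|S_{h_l}x\|^2\qquad(m<l<N).$$
By contractivity these are nonnegative quadratic forms, so each $|\cdot|_l$ is a seminorm. Moreover $\|x\|^2=\sum_{l=m}^N|x|_l^2$. We show that each $|\cdot|_l$ sees at most seven pieces, up to a small error.

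**Old pieces: $j\le l-3$.** Put $q_l(x)=\|x\|^2-\|S_{3h_l}x\|^2$. On a fixed $l$-cell, the variables
$$y_j=T_{t_l-t_{j+1}}\xi_{t_j,t_{j+1}}=\sum_{t_j<kw\le t_{j+1}}T_{t_l-kw}\bar\zeta_k$$
are independent and do not depend on $t$. Write $s=t-t_l<2h_l$. Since $\eta_j(t)=T_sy_j$,
$$|\eta_j(t)|_l^2\le e^{2\omega s}\big(\|S_sy_j\|^2-\|S_{s+h_l}y_j\|^2\big)\le Cq_l(y_j).$$

Every term of $y_j$ has $t_l-kw\ge h_{j+1}-2h_l\ge h_{l-2}/2$. Independence, telescoping and (10) give
$$Eq_l(y_j)\le C\sum_{iw\ge h_{l-2}/2}\big(v(iw)-v(iw+3h_l)\big)\le C\,\frac{h_l}{w}\,v(h_{l-2}/2)\le Ch_l^{3/4}.$$
So the probability that two different $y_j$ both satisfy $q_l(y_j)>4^{-l}$ is at most $Cl^216^lh_l^{3/2}$.

Sum over the at most $1/h_l$ cells and over $l$. Outside an event of probability at most $C\sum_{l\ge m}l^216^lh_l^{1/2}$, the following holds for all $t$ and $l$: *all old pieces except at most one satisfy $|\eta_j(t)|_l\le C2^{-l}$.*

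**Young pieces: $j\ge l+3$.** Put $U=S_{h_{l+1}}$, so that $|x|_l\le\|Ux\|$. For a grid point $s$, let $Z_i=e^{-\omega iw}U\xi_{s,s+iw}$. Then $Z_i$ is $S_wZ_{i-1}$ plus an independent centered term with second moment at most $v(h_{l+1})$. As in Kotelenez's argument, $\|Z_i\|^2+(n-i)v(h_{l+1})$, $0\le i\le n$, is a nonnegative supermartingale. By (10), for $\rho\le1$ and $\theta>0$,
$$P\Big(\max_{iw\le\rho}\|U\xi_{s,s+iw}\|>\theta\Big)\le\frac{C\rho}{h_{l+1}\theta^2}. \tag{11}$$

On a fixed $(j+1)$-cell, consider the independent events
$$E_j=\{\|U\xi_{t_j,t_{j+1}}\|>2^{-j}\},\qquad E_j'=\Big\{\max_{iw\le2h_{j+1}}\|U\xi_{t_{j+1},t_{j+1}+iw}\|>2^{-j}\Big\}.$$
By (11) and $h_{l+1}\ge h_j^{1/4}$,
$$P(E_j\cap E_j')\le C16^jh_jh_{j+1}/h_{l+1}^2\le C16^jh_j^{1/2}h_{j+1}.$$
Sum over the cells and over $l$ and $j$. Outside an event of probability at most $C\sum_{j\ge m}j16^jh_j^{1/2}$, none of these intersections occurs.

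Now fix $t$ and $l$. Let $j^*$ be the first $j\ge l+3$ for which $E_j$ occurs, if there is one. The young pieces before $j^*$ satisfy $|\eta_j(t)|_l\le M2^{-j}$. If there is no $j^*$, this holds for all young pieces. Otherwise $E'_{j^*}$ fails, so
$$\Big|\sum_{j>j^*}\eta_j(t)\Big|_l=\big|T_{t-t_N}\xi_{t_{j^*+1},t_N}\big|_l\le M2^{-j^*}.$$

**Conclusion.** Let $A_l(t)$ consist of the indices with $|j-l|\le2$, the exceptional old index, and $j^*$. It has at most seven elements, and
$$\Big|\sum_j\eta_j(t)\Big|_l\le\sum_{j\in A_l(t)}|\eta_j(t)|_l+Cl2^{-l}.$$
By Cauchy–Schwarz,
$$\Big|\sum_j\eta_j(t)\Big|_l^2\le14\sum_j|\eta_j(t)|_l^2+Cl^24^{-l}.$$
Summing over $l$ proves (9), and hence Theorem B. ∎

## 6. Proofs of the corollaries

We now restore the distinction between $\mu_t$ and $\tilde\mu_t$.

### Corollary C

For a centered Gaussian vector $Z$ with covariance $R$, Gaussian concentration gives
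$$P\big(\|Z\|^2>2\operatorname{Tr}R+4\|R\|y\big)\le e^{-y}. \tag{12}$$
By [10, (2.5) and Theorem 2.1], $R_{\delta+h}=R_\delta+T_\delta R_hT_\delta^*$, and $\operatorname{Tr}R_t$ is continuous, nondecreasing and zero at $0$.

Assume (1). Then
$$\operatorname{Tr}(T_\delta R_hT_\delta^*)\le\operatorname{Tr}R_r-\operatorname{Tr}R_\delta,\qquad\|T_\delta R_hT_\delta^*\|\log\frac rh\le M^2\int_h^r\|R_t\|\frac{dt}t .$$
By (12), $(D_2)$ holds with $\gamma(dt)=4\,d\operatorname{Tr}R_t+8M^2\|R_t\|\,dt/t$. Theorem B gives a càdlàg version.

Under (1), and for any $C_0$-semigroup, a càdlàg version is continuous. Indeed,
$$\|R_h\|\log(1/h)\le2\int_h^{\sqrt h}\|R_t\|\frac{dt}t\longrightarrow0 .$$
The means tend to $0$ by (C), so (12) gives $\mu_h\{\|x\|>\varepsilon\}=o(h)$ for every $\varepsilon>0$. Hence $\max_{kh\le r}\|\xi_{(k-1)h,kh}\|\to0$ in probability. On a càdlàg path, $\xi_{s,u}\to X_t-X_{t-}$ as $s<t\le u$ both tend to $t$. So there are no jumps.

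Conversely, suppose $X$ has a continuous version, so that $(D_2)$ holds. If $R\ne0$ and $y$ exceeds an absolute constant, projection onto a top eigenvector gives $P(\|Z\|^2>y\|R\|)>e^{-y}$. Take $(\delta,h,r)=(h_{j+1},h_j,h_{j-1})$ in $(D_2)$. For large $j$ we obtain
$$2^j\|R_{h_j}-R_{h_{j+1}}\|\le2^j\|T_{h_{j+1}}R_{h_j}T_{h_{j+1}}^*\|\le C\gamma([h_{j+1},h_{j-1}]).$$
The right side is summable. Since $\|R_{h_j}\|\le\sum_{i\ge j}\|R_{h_i}-R_{h_{i+1}}\|$, we get $\sum_j2^j\|R_{h_j}\|<\infty$. This implies (1).

Finally, if $B$ is bounded then $\|R_t\|=O(t)$, so (1) holds. ∎

### Corollary D

Let $Z$ be symmetric and infinitely divisible, with Gaussian covariance $R$ and Lévy measure $\nu$. Then
$$\tfrac12\big(1-e^{-\nu\{\|x\|>\varepsilon\}}\big)\le P(\|Z\|>\varepsilon)\le\varepsilon^{-2}\operatorname{Tr}R+\int\big(1\wedge\|x/\varepsilon\|^2\big)\,\nu(dx). \tag{13}$$
The lower bound is Lemma 1(1). For the upper bound, remove the jumps larger than $\varepsilon$ and use Chebyshev's inequality.

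Suppose that
$$\tilde\mu_h\{\|x\|>\varepsilon\}\le h\,\phi(\varepsilon)\qquad(h\le1), \tag{14}$$
where $\phi(\varepsilon)=O(\varepsilon^{-2})$ as $\varepsilon\to0$ and $\phi(\varepsilon)\to0$ as $\varepsilon\to\infty$. We can then choose $b_i>0$, $i\in\mathbb Z$, with $\phi(b_i)\le2^{-i-1}$ and $\sum_{i\le0}b_i<\infty$. Let $\gamma$ have mass $Mb_i$ at $2^i$. If $2^i\le r<2^{i+1}$, then $2^i\in[\delta,r]$. So $(D_1)$ holds, and Theorem A(3) applies.

(1) Let $L$ have Gaussian covariance $Q$ and Lévy measure $\nu$. The stochastic convolution satisfies (C). It has Gaussian covariance $\int_0^tT_sQT_s^*\,ds$ and Lévy measure $\int_0^tT_s\nu\,ds$, restricted to $H\setminus\{0\}$; see [8]. By (13), condition (14) holds with
$$\phi(\varepsilon)=2M^2\Big(\varepsilon^{-2}\operatorname{Tr}Q+\int\big(1\wedge\|x/\varepsilon\|^2\big)\,\nu(dx)\Big).$$

(2) Here $\nu_h\{\|x\|>\varepsilon\}=\varepsilon^{-\alpha}\nu_h\{\|x\|>1\}$. So the stated condition and (13) give (14) with $\phi(\varepsilon)=C\varepsilon^{-\alpha}$.

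Conversely, assume $(D_2)$ and choose $r\le1$ with $\gamma((0,r])\le1$. Letting $\delta\downarrow0$ gives $\tilde\mu_h\{\|x\|>1\}\le h/r$ for $h\le r/2$. The lower bound in (13) then gives $\nu_h\{\|x\|>1\}=O(h)$. ∎

### Corollary E

The symmetrized process is of the same form, so we again drop tildes. Since $E\langle X_h,e_n\rangle^2\le C\min(h,n^{-2})$, we have $E\|X_h\|^2\le C\sqrt h$ for $h\le1$.

*Necessity.* Assume $(D_p)$, and let $\delta=h=n^{-2}$. The first $n$ modes show that the Lévy measure of $T_hX_h$ gives mass at least $cnh$ to $\{\|x\|>c\beta_n\}$. By (13), $P(\|T_hX_h\|>c\beta_n)\ge c'nh$. Taking $r=2/(c'n)$, we get
$$\beta_n^p\le C\gamma([n^{-2},C/n])\qquad\text{for large }n.$$
The sums of $1/(n\log n)$ over $n\ge2$ with $u^{-1/2}\le n\le C/u$ are bounded uniformly in $u$. Hence $\sum\beta_n^p/(n\log n)<\infty$. The case $p=2$ is the required necessity.

*Sufficiency.* Write $\beta(y)=\beta_{\lceil y\rceil}$, and for a large constant $K$ let
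$$\gamma(du)=K(u^{-3/4}+1)\,du+K1_{\{u\le1/2\}}\frac{\beta(u^{-1/3})^2}{u\log(1/u)}\,du .$$
By hypothesis, $\gamma$ is finite on bounded sets. Also $\gamma([\delta,r])\ge cK(r^{1/4}+r)$. Since $T_\delta$ is a contraction, it suffices to estimate $\|X_h\|$.

If $h\ge r^{3/2}$, Chebyshev's inequality gives $P(\|X_h\|^2>Cr^{1/4})\le\sqrt h\,r^{-1/4}\le h/r$.

If $h<r^{3/2}$, write $X_h=Z'+Z''$, where $Z'$ contains the modes $n\le r^{-1/2}$. Then $E\|Z'\|^2\le Chr^{-1/2}$, so
$$P(\|Z'\|^2>Cr^{1/2})\le h/(2r).$$
The Lévy measure of $Z''$ is carried by the ball of radius $C\beta(r^{-1/2})$. Moreover $P(\|Z''\|^2>Cr^{1/4})\le\frac14(h/r)^{1/4}$. Lemma 1(2) with $n=4$ gives
$$P\big(\|Z''\|^2>C(r^{1/4}+\beta(r^{-1/2})^2)\big)\le h/(16r).$$
Finally, $\gamma([\delta,r])\ge cK\beta(r^{-1/2})^2$. For $r\le\frac12$ this follows from $[\delta,r]\supset[r^{3/2},r]$, and for $r>\frac12$ from $\beta\le\beta_1$.

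So $(D_2)$ holds for large $K$, and Theorem B applies. ∎

## 7. Proof of Theorem F

### Part 1

Use the decomposition (5) with $m=0$ and the sparser scales
$$h_j=2^{-n_j},\qquad n_0=8,\qquad n_{j+1}=2^{n_j/2}.$$
Then $h_j\log(1/h_{j+1})\le h_j^{1/2}$. Also $n_{j+2}\ge e^{n_j}$ for $j\ge1$, so $\ell(h_j)\ge cj$.

There are at most $1/h_{j+1}$ vectors $T_{h_{j+1}}\xi_{t_j,t_{j+1}}$. Each is centered Gaussian. Its covariance has norm at most $Ch_j$ and trace at most
$$s_j=\int_{h_{j+1}}^{3h_j}\|T_tB\|_{HS}^2\,dt .$$
By (12) and a union bound,
$$E\sup_t\|\eta_j(t)\|\le C\big(s_j^{1/2}+h_j^{1/4}\big).$$

Condition (2) gives $\sum j^\kappa s_j<\infty$. Since $\kappa>1$, Cauchy–Schwarz gives $\sum s_j^{1/2}<\infty$. Letting $N\to\infty$ in (5), we see that $X$ is a.s. bounded on $\mathbb D\cap[0,h_0)$. By the Markov property it is locally bounded. Theorem A gives a càdlàg version. Since (1) holds, that version is continuous, as shown in Section 6. ∎

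### Part 2

We place blocks of rapidly rotating modes along a conditional basis. Such bases are a classical source of counterexamples for semigroups [3], and are also used in [21]. At exceptional times, all our blocks are correlated with one fixed vector.

**The space.** Choose $\beta\in(0,\frac12)$ with $\kappa+2\beta<1$ and $p(1-\beta)>1$. Equip $[-\pi,\pi]$ with the probability measure proportional to $|\theta|^{\beta-1}d\theta$. Regard its complex $L^2$ space as a real Hilbert space. Let $H_0$ be the closed real span of the unit vectors $e_j(\theta)=e^{ij\theta}$, $j\ge1$.

By Babenko's theorem [2], Fourier partial sums are uniformly bounded on $L^2(|\theta|^sd\theta)$ for $|s|<1$. So $(e_j)$ is a Schauder basis of $H_0$. Let $a$ be the orthogonal projection of the constant function $1$ onto $H_0$. Then
$$c_j:=\langle e_j,a\rangle=Cj^{-\beta}\int_0^{j\pi}u^{\beta-1}\cos u\,du\sim c\,j^{-\beta},$$
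where $c>0$ because the integral tends to $\Gamma(\beta)\cos(\pi\beta/2)$.

Define
$$\lambda_1=1,\qquad d_j=\lceil\lambda_jj^{2\beta-2}\rceil,\qquad\lambda_{j+1}=4^{d_j}\lambda_j .$$
Then $\lambda_j\ge4^{j-1}$, $d_j\to\infty$, and $d_j/\lambda_j$ is comparable to $j^{2\beta-2}$. Since $\lambda_{j+1}\le8^{\lambda_j}$, we also have $\log^*\lambda_j\le Cj$.

Let $K_j=\mathbb C^{d_j}$, viewed as a real Hilbert space, and let $v_j=d_j^{-1/2}(1,\dots,1)$. Put
$$H=H_0\oplus\bigoplus_j\big(K_j\ominus\mathbb Rv_j\big).$$
Embed $K_j$ isometrically in $H$ by identifying $v_j$ with $e_j$. The spaces $K_j$ then have dense span. The natural projections $\Pi_n$ onto $K_1+\dots+K_n$ are uniformly bounded, and so are $P_j=\Pi_j-\Pi_{j-1}$. For $z\in K_j$ we have $\langle z,a\rangle=c_j\langle z,v_j\rangle$.

**The semigroup.** On $K_j$ define
$$(T_tz)_k=\exp\big(\lambda_jt(-1+2\pi i4^k)\big)z_k,\qquad1\le k\le d_j .$$
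On this block, $\|T_t\|=e^{-\lambda_jt}$ and $\|T_t-I\|\le8t\lambda_{j+1}$.

Given $t>0$, let $n$ be the largest index with $\lambda_nt\le1$, or $n=1$ if there is none. Then
$$T_t=\Pi_{n-1}+\sum_{j<n}(T_t-I)P_j+\sum_{j\ge n}T_tP_j .$$
Since $\lambda_{j+1}\ge4\lambda_j$, both sums are bounded in norm uniformly in $t$. So $T$ extends to a bounded semigroup on $H$. It is strongly continuous on the span of the blocks, and hence on $H$.

**Condition (2).** We have $\sup_t\sum_j(\lambda_jt)^{1/2}e^{-\lambda_jt}<\infty$. Cauchy–Schwarz therefore gives
$$\|T_t\|_{HS}^2\le C\Big(\sum_j\sqrt{d_j}\,e^{-\lambda_jt}\Big)^2\le C\sum_jd_j(\lambda_jt)^{-1/2}e^{-\lambda_jt}. \tag{15}$$
From $\log^*(xy)\le1+\log^*\max(x,y)$ we get $\ell(u/\lambda_j)\le Cj\,\ell(u)$. Hence
$$\int_0^\infty\ell(t)^\kappa\|T_t\|_{HS}^2\,dt\le C\sum_j\frac{d_j}{\lambda_j}\,j^\kappa\le C\sum_jj^{2\beta-2+\kappa}<\infty. \tag{16}$$

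**Condition $(D_p)$.** For $i\in\mathbb Z$ put $\vartheta_i=\int_{2^{-i}}^{2^{1-i}}\|T_t\|_{HS}^2\,dt$. By (15),
$$\vartheta_i\le C\sum_j\frac{d_j}{\lambda_j}(\lambda_j2^{-i})^{1/2}e^{-\lambda_j2^{-i}} .$$
Since $p/2\le1$ and $p(1-\beta)>1$,
$$\sum_i\vartheta_i^{p/2}\le C\sum_j(d_j/\lambda_j)^{p/2}<\infty .$$
By (12) and $h\log(r/h)\le r$, outside a set of $\tilde\mu_h$-measure at most $h/r$,
$$\|T_\delta x\|^2\le C\int_\delta^r\|T_t\|_{HS}^2\,dt+Cr .$$
So $(D_p)$ holds for the measure with mass $C(\vartheta_i^{p/2}+\vartheta_{i+1}^{p/2}+2^{-ip/2})$ at each point $2^{-i}$.

**Unboundedness.** Extend $W$ to negative times. By (16),
$$Y_t=\Big\langle\int_{-\infty}^tT_{t-s}\,dW_s,\ a\Big\rangle$$
is a well-defined stationary centered Gaussian process, continuous in $L^2$. For $t\ge0$ it differs from $\langle X_t,a\rangle$ by a process with continuous paths.

Let $\mathcal N(\rho)$ be the least number of balls of radius $\rho$ covering $[0,1]$ in the metric $\|Y_t-Y_s\|_{L^2}$. By Fernique's theorem [17, Chapter 13], such a stationary process can be a.s. bounded on $\mathbb D\cap[0,1]$ only if
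$$\int_0^\infty\sqrt{\log\mathcal N(\rho)}\,d\rho<\infty. \tag{17}$$
We show that (17) fails.

Let $\Delta=t-s>0$. The norm of a functional on $H$ is at least the norm of its restriction to $K_j$. So for every $j$,
$$
\begin{aligned}
E(Y_t-Y_s)^2&\ge\int_0^\infty\|(T_{u+\Delta}-T_u)^*a\|^2\,du\\
&\ge\frac{c_j^2}{2\lambda_jd_j}\sum_{k=1}^{d_j}\big|e^{\lambda_j\Delta(-1+2\pi i4^k)}-1\big|^2\\
&\ge\frac{c_j^2}{2\lambda_jd_j}\,\#\{k\le d_j:\ \cos(2\pi4^k\lambda_j\Delta)\le0\}.
\end{aligned}
$$

For $\sigma\in\{0,1\}^{d_j}$ put $t(\sigma)=(2\lambda_j)^{-1}\sum_k\sigma_k4^{-k}\in[0,1]$. If $\sigma_k\ne\sigma_k'$, then $2\pi4^k\lambda_j(t(\sigma)-t(\sigma'))$ lies within $\pi/3$ of an odd multiple of $\pi$. Its cosine is therefore negative.

A Hamming ball of radius $d_j/4$ contains at most a fraction $e^{-d_j/8}$ of the cube. So there are at least $e^{d_j/8}$ words at mutual Hamming distance at least $d_j/4$. The corresponding times are separated by at least $|c_j|/\sqrt{8\lambda_j}$ in the metric of $Y$.

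Put $\rho_j=c_j/(6\sqrt{\lambda_j})$. For large $j$ we have $0<\rho_{j+1}\le\rho_j/2$ and $\log\mathcal N(\rho_j)\ge d_j/8$. Hence, for some $j_0$,
$$\int_0^\infty\sqrt{\log\mathcal N(\rho)}\,d\rho\ \ge\ c\sum_{j\ge j_0}c_j\sqrt{d_j/\lambda_j}\ \ge\ c\sum_{j\ge j_0}\frac1j=\infty .$$

By the Gaussian zero–one law, $Y$ is a.s. unbounded on $\mathbb D\cap[0,1]$. By stationarity and the same law, this holds on every dyadic interval. The same is then true of $\langle X_t,a\rangle$. ∎

Scalar convolutions $\int_0^tf(t-s)\,dB_s$ with a continuous kernel and unbounded paths were known from [6]. The point of Theorem F(2) is that such behaviour occurs in a coordinate of a solution that exists in a Hilbert space.
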